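\documentclass[11pt,a4paper]{article}
\usepackage[body={155mm,230mm},top=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ymin}{Y^{\min}}

\title{A Short Proof of Continuity for Backward Stochastic Differential
Equations with Non-Markovian Singular Terminal Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a backward stochastic differential equation with a superlinear random
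driver, in a general filtration carrying a Brownian motion and a Poisson random
measure. Ahmadi, Popier and Sezer proved that its minimal supersolution attains
the terminal value $\xi_1=\infty\cdot\ind_{\{\tau\le T\}}$ when the stopping
time $\tau$ has a bounded density near $T$. We give a short proof of this theorem.
The solution is multiplied by a power of a weight that equals $1$ up to time
$\tau$ and then decreases linearly to $0$, and Young's inequality does the rest.
No auxiliary equation and no previous a priori estimate is needed. The argument
also gives a rate of convergence, and it covers their second terminal condition
$\xi_2=\infty\cdot\ind_{A_T}$ with one hypothesis fewer. An example shows that the
condition on the exponents in the first result cannot be weakened.
\end{abstract}

\section{Introduction and Definitions}

The terminal value $\xi$ of a backward stochastic differential equation (BSDE) is
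called singular when it is infinite with positive probability. The study of such
equations goes back to \cite{P06}. They are probabilistic counterparts of
reaction-diffusion equations with an infinite trace \cite{MV}, and they give the
value of liquidation problems with a terminal constraint \cite{AJK,KP}. Truncating
$\xi$ and passing to the limit produces a process $\Ymin$ that obeys the equation
before the terminal time $T$ and satisfies
\begin{equation}\label{e:super}
\liminf_{t\to T}\Ymin_t\ge\xi\quad\text{a.s.}
\end{equation}
It is the smallest nonnegative process with these two properties and is called the
minimal supersolution. The continuity problem asks whether it is a solution, that
is, whether $\lim_{t\to T}\Ymin_t=\xi$ almost surely.

Ahmadi, Popier and Sezer \cite{APS}, extending \cite{SKP}, gave a positive answer
for a general driver, a general filtration and the terminal values
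\[
\xi_1=\infty\cdot\ind_{\{\tau\le T\}},\qquad \xi_2=\infty\cdot\ind_{A_T}
\qquad(0\cdot\infty=0).
\]
Here $\tau$ is a stopping time with a bounded density near $T$, and $(A_t)$ is a
decreasing adapted family of events. This note has three aims:
\begin{enumerate}
\item to give a simpler proof of their main theorem, which concerns $\xi_1$;
\item to obtain their result on $\xi_2$ from the same estimate;
\item to show that the range of exponents in the main theorem is optimal.
\end{enumerate}

We work on a probability space $(\Omega,\cF,\bP)$ with a complete, right continuous
filtration $\bF=(\cF_t)$ such that $\cF_{T-}=\cF_T$. It carries a $d$-dimensional
Brownian motion $W$ and a Poisson random measure $\pi$ on
$\cE\subset\bR^m\setminus\{0\}$ with intensity $\mu(de)\,dt$, where
$\int_\cE(1\wedge|e|^2)\mu(de)<\infty$. Writing $\tpi$ for the compensated measure,
the equation is
\begin{equation}\label{e:bsde}
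dY_t=-f(t,Y_t,Z_t,\psi_t)\,dt+Z_t\,dW_t+\int_\cE\psi_t(e)\,\tpi(de,dt)+dM_t,
\qquad Y_T=\xi .
\end{equation}
The processes $Z$ and $\psi$ are predictable, and $M$ is a local martingale
orthogonal to $W$ and $\tpi$. The driver is bounded above by a term $-y^q/\eta_t$
plus terms of lower order, and $p$ denotes the H\"older conjugate of $q$.

Section \ref{s:xi1} treats $\xi_1$. The idea is to estimate $x^pY$ instead of $Y$,
where the weight $x$ stays at $1$ until $\tau$ and then moves linearly to $0$ at
time $T$. The weight removes the singular terminal value. Its derivative creates a
term that is linear in $Y$, which Young's inequality absorbs into $Y^q/\eta$. What
remains is $\eta^{p-1}|\dot x|^p$, which does not involve the solution and is
integrable because $\tau$ has a bounded density. On $\{\tau>T\}$ the weight is
identically $1$, so there the estimate applies to $Y$ itself. Section \ref{s:xi2}
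treats $\xi_2$ with another weight, Section \ref{s:sharp} contains the example, and
Section \ref{s:conc} concludes.

\subsection{Assumptions and results from earlier works}\label{ss:known}

The driver $f(t,y,z,\psi)$ is defined for
$(y,z,\psi)\in\bR\times\bR^d\times\bL^2_\mu$ and is progressively measurable in
$(\omega,t)$. Put $f^0_t=f(t,0,0,0)$. We keep the hypotheses of \cite{APS}, with
their labels.\footnote{In \cite{APS} the driver may be defined on the larger space
$\bL^1_\mu+\bL^2_\mu$. Only its restriction to $\bL^2_\mu$ enters the construction
of $\Ymin$. The further requirement made there that $1/\eta$ be integrable follows
from (A2) and (C1).} The inequalities hold outside a $\bP\otimes dt$-null set, for
all values of the arguments.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $f$ is continuous in $y$, and
$(f(t,y,z,\psi)-f(t,y',z,\psi))(y-y')\le\chi(y-y')^2$ for a constant $\chi$.
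\item $\bE\int_0^T\sup_{|y|\le n}|f(t,y,0,0)-f^0_t|\,dt<\infty$ for all $n$.
\item\label{A3} There are $\vartheta\in\bL^2_\mu$ and progressively measurable
processes $\kappa=\kappa^{y,z,\psi,\phi}$, with $\kappa\ge-1$ and
$|\kappa|\le\vartheta$, such that
\[
f(t,y,z,\psi)-f(t,y,z,\phi)\le\int_\cE(\psi(e)-\phi(e))\,\kappa_t(e)\,\mu(de).
\]
\item\label{A4} $|f(t,y,z,\psi)-f(t,y,z',\psi)|\le L|z-z'|$ for a constant $L$.
\end{enumerate}
The second group describes the superlinear term and the integrability of the data.
\begin{enumerate}[label=\textbf{(C\arabic*)}]
\item\label{C1} For some $q>1$ and some positive progressively measurable process
$\eta$,
\[
f(t,y,z,\psi)\le-y^q/\eta_t+f(t,0,z,\psi),\qquad y\ge0.
\]
\item\label{C2} $\bE\int_0^T\eta_t^{\ell(p-1)}dt<\infty$ for some $\ell>1$.
\item\label{C3} $\int_\cE\vartheta^\nu d\mu<\infty$ for all $\nu>2$.
\item\label{C4} $f^0\ge0$ and $\bE\int_0^T(f^0_t)^\ell dt<\infty$.
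\end{enumerate}
Conditions \textbf{(A)} and \textbf{(C)} are in force throughout. We will use the
following consequence of \ref{C1}, \ref{A3} and \ref{A4}: for $y\ge0$,
\begin{equation}\label{e:driver}
f(t,y,z,\psi)\le-\frac{y^q}{\eta_t}+f^0_t+L|z|
+\int_\cE\big(\vartheta\,\psi^++(1\wedge\vartheta)\,\psi^-\big)\,d\mu .
\end{equation}

From the literature we need only the construction of $\Ymin$. Let $\xi$ be
$\cF_T$-measurable with values in $[0,\infty]$. For each integer $k\ge1$, equation
\eqref{e:bsde} with terminal value $\xi\wedge k$ and driver
$f^k=f-f^0+f^0\wedge k$ has a unique solution
$(Y^{(k)},Z^{(k)},\psi^{(k)},M^{(k)})$ such that $Y^{(k)}$ is c\`adl\`ag and
\begin{equation}\label{e:L2}
\bE\Big[\sup_{t\le T}|Y^{(k)}_t|^2
+\int_0^T\big(|Z^{(k)}_t|^2+\|\psi^{(k)}_t\|^2_{\bL^2_\mu}\big)dt
+[M^{(k)}]_T\Big]<\infty .
\end{equation}
Moreover $0\le Y^{(k)}\le Y^{(k+1)}$. These are standard facts on BSDE with bounded
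data; see \cite[Theorem 1 and Proposition 4]{KPm} and \cite[Proposition 1]{KP}. We
set
\[
\Ymin_t=\sup_kY^{(k)}_t .
\]
By \cite[Theorem 1]{KP} this process is the minimal supersolution, but the proofs
below use only the definition just given. Since $\cF_{T-}=\cF_T$, martingales do
not jump at $T$. Hence $Y^{(k)}_t\to\xi\wedge k$ as $t\to T$, which gives
\eqref{e:super}. For $\xi_1$ and $\xi_2$ it therefore remains to prove that
$\Ymin_t\to0$ on $\{\xi=0\}$.

\subsubsection*{Earlier proofs of continuity at $T$}

Markovian terminal values are treated in \cite{P06,P16}, and smooth path
functionals in \cite{MP}. The work \cite{SKP} deals with $\xi_1$ and $\xi_2$ for
$f(y)=-y|y|^{q-1}$ and the exit time of a Brownian motion from an interval, by
solving a PDE.

The proof for $\xi_1$ in \cite{APS} first establishes an a priori estimate by
comparison with an auxiliary BSDE. It applies this estimate to the minimal
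supersolution $Y^\infty$ with terminal value $+\infty$, to show that
$Y^\infty_\tau\ind_{\{\tau<T\}}$ has a moment of order greater than $1$. It then
solves a second auxiliary BSDE up to $\tau\wedge T$ with this terminal value,
compares it with $Y^{(k)}$, and linearizes it to find its limit at $T$. Samuel,
Popier and Sezer \cite{SPS} carry this scheme over to random horizons. They also
give a second argument, for a Brownian filtration and for those $\tau$ at which the
BSDE admits a supersolution with terminal value $+\infty$. That argument does not
cover the theorem of \cite{APS}.

The tools used here are not new. The combination of Young's inequality, a
stochastic exponential and H\"older's inequality comes from the proof of the a
priori estimate of Kruse and Popier \cite[Proposition 2]{KP}, which corresponds to
the weight $1-s/T$. For the drivers of liquidation problems, inequality
\eqref{e:cost} below says that the value is at most the cost of the strategy $x$
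\cite{AJK,KP}. This link is used in \cite[Section 4]{SKP} to derive criteria for
continuity, and spatial cut-off functions play a similar part in \cite{MV,P06}. Our
contribution is the choice of a random weight that starts to decrease at $\tau$.
With it, one application of these tools proves the theorem, and $Y^\infty$, both
auxiliary equations and both comparison steps are no longer needed.

\section{Terminal condition $\xi_1$}\label{s:xi1}

In this section we prove that $\Ymin$ attains the terminal value $\xi_1$. The terms
in $z$ and $\psi$ of \eqref{e:driver} will be removed by a stochastic exponential.
The bound on its moments is standard (see \cite[Proposition A.1]{QS}), and we
include the proof.

\begin{lemma}\label{l:exp}
Fix $t<T$. Let $\beta$ and $\kappa$ be predictable, with $|\beta|\le L$,
$\kappa\ge-1$ and $|\kappa|\le\vartheta$. Define $N$ and $\Gamma$ on $[t,T]$ by
\[
N_s=\int_t^s\beta_u\,dW_u+\int_t^s\!\!\int_\cE\kappa_u(e)\,\tpi(de,du),\qquad
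\Gamma_s=1+\int_t^s\Gamma_{u-}\,dN_u .
\]
Then $\Gamma$ is a nonnegative square integrable martingale. For every $\nu\ge2$
and $s\in[t,T]$,
\[
\bE[\Gamma_s^\nu\mid\cF_t]\le e^{a_\nu T},\qquad\text{where}\quad
a_\nu=\frac{\nu(\nu-1)}2\Big(L^2+\int_\cE\vartheta^2(1+\vartheta)^{\nu-2}d\mu\Big)
<\infty .
\]
\end{lemma}

\begin{proof}
The constant $a_\nu$ is finite by \ref{A3} and \ref{C3}, and $\Gamma\ge0$ because
$\Delta N\ge-1$. By It\^o's formula, $\Gamma^\nu$ is a local martingale plus a drift
with density
\[
\Gamma_s^\nu\Big(\frac{\nu(\nu-1)}2|\beta_s|^2
+\int_\cE\big((1+\kappa_s)^\nu-1-\nu\kappa_s\big)\,d\mu\Big)\le a_\nu\Gamma_s^\nu ,
\]
where the inequality is Taylor's formula. So $e^{-a_\nu(s-t)}\Gamma_s^\nu$ is a
nonnegative local supermartingale, hence a supermartingale, and the bound follows.
The case $\nu=2$ shows that the local martingale $\Gamma$ is bounded in $L^2$ over
stopping times, so it is a square integrable martingale.
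\end{proof}

The next lemma is our only estimate on the BSDE. It holds for any terminal value
$\xi\ge0$.

\begin{lemma}\label{l:key}
Let $x_s=1+\int_0^s\dot x_u\,du$ take values in $[0,1]$, with $\dot x$ progressively
measurable and $x_T=0$ a.s.\ on $\{\xi>0\}$. Suppose that
\[
h_s=\big((p-1)\eta_s\big)^{p-1}|\dot x_s|^p+f^0_s
\]
belongs to $L^r(\Omega\times[0,T])$ for some $r\in(1,2]$. Then there is a finite
random variable $C$ such that, almost surely,
\[
x_t^p\,\Ymin_t\le C\,(T-t)^{1-1/r}\qquad\text{for all }t<T.
\]
\end{lemma}

\begin{proof}
Fix $k$ and $t<T$, and write $(Y,Z,\psi,M)$ for the $k$-th truncated solution. In
Lemma \ref{l:exp} take
\[
\beta_s=L\frac{Z_s}{|Z_s|}\ind_{\{Z_s\ne0\}},\qquad
\kappa_s=\vartheta\,\ind_{\{\psi_s>0\}}-(1\wedge\vartheta)\,\ind_{\{\psi_s<0\}} .
\]
Let $\nu=r/(r-1)\ge2$, and let $H$ be the c\`adl\`ag martingale
$H_s=\bE[\int_0^Th_u^r\,du\mid\cF_s]$. H\"older's inequality and Lemma \ref{l:exp}
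give
\begin{equation}\label{e:holder}
\bE\Big[\int_t^T\Gamma_sh_s\,ds\Bigm|\cF_t\Big]
\le\big(e^{a_\nu T}(T-t)\big)^{1/\nu}H_t^{1/r}.
\end{equation}

Put $b_s=\beta_s\cdot Z_s+\int_\cE\kappa_s\psi_s\,d\mu$. This is the sum of the last
two terms of \eqref{e:driver}, evaluated at $(Z_s,\psi_s)$. As $Y\ge0$ and
$f^k\le f$, we have
\[
b_s-f^k(s,Y_s,Z_s,\psi_s)\ge Y_s^q/\eta_s-f^0_s .
\]
By \eqref{e:L2} and the orthogonality of $M$, the process $[N,Y]-\int_t^\cdot b_s\,ds$
is a martingale. The product rule then shows that
\[
S_s=\Gamma_s\,x_s^p\,Y_s+\int_t^s\Gamma_uh_u\,du,\qquad t\le s\le T,
\]
is a local martingale plus a drift whose density is $\Gamma_s$ times
\begin{align*}
&x_s^p\big(b_s-f^k(s,Y_s,Z_s,\psi_s)\big)+p\,\dot x_s\,x_s^{p-1}Y_s+h_s\\
&\qquad\ge\frac{(x_s^{p-1}Y_s)^q}{\eta_s}-p\,|\dot x_s|\,(x_s^{p-1}Y_s)
+\big((p-1)\eta_s\big)^{p-1}|\dot x_s|^p\;\ge\;0 .
\end{align*}
The first inequality uses $(p-1)q=p$ and $x_s^pf^0_s\le f^0_s$. The second is
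Young's inequality in the form $p\,vw\le w^q/\eta+((p-1)\eta)^{p-1}v^p$ for
$v,w\ge0$.

Thus $S$ is a local submartingale. It is dominated by
$\sup_s\Gamma_s\cdot\sup_sY_s+\int_t^T\Gamma_sh_s\,ds$, which is integrable by Doob's
inequality, \eqref{e:L2} and \eqref{e:holder}. So $S$ is a submartingale. Since
$\Gamma_t=1$ and $x_T^pY_T=x_T^p(\xi\wedge k)=0$, we obtain
\begin{equation}\label{e:cost}
x_t^p\,Y^{(k)}_t\le\bE\Big[\int_t^T\Gamma_sh_s\,ds\Bigm|\cF_t\Big]
\le C\,(T-t)^{1-1/r},\qquad C=e^{a_\nu T/\nu}\sup_{s\le T}H_s^{1/r}.
\end{equation}
The variable $C$ depends on neither $k$ nor $t$, and it is finite because $H$ is
c\`adl\`ag on $[0,T]$. By right continuity, the bound between the outer terms of
\eqref{e:cost} holds almost surely for all $t<T$ and all $k$ at once. Take the
supremum over $k$.
\end{proof}

We can now prove the main theorem of \cite{APS}, together with a rate.

\begin{theorem}\label{t:xi1}
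Assume {\rm\textbf{(A)}} and {\rm\textbf{(C)}} with
\begin{equation}\label{e:exponents}
\ell>2\qquad\text{and}\qquad q>2+\frac2{\ell-2}.
\end{equation}
Let $\tau$ be a stopping time whose law has a bounded density in a neighborhood of
$T$. Then the minimal supersolution with terminal value
$\xi_1=\infty\cdot\ind_{\{\tau\le T\}}$ satisfies
\[
\lim_{t\to T}\Ymin_t=\xi_1\quad\text{a.s.}
\]
Moreover, almost surely on $\{\tau>T\}$, $\Ymin_t=O((T-t)^\alpha)$ for every
$\alpha<1-p/2-1/\ell$.
\end{theorem}

\begin{proof}
Condition \eqref{e:exponents} is equivalent to $p/2+1/\ell<1$. Choose
$\lambda\in(1,2)$ so close to $2$ that
\[
\frac1r:=\frac p\lambda+\frac1\ell<1 .
\]
Then $1<r<2<\ell$. Define, for $s\in[0,T]$,
\[
x_s=\begin{cases}1,& s\le\tau,\\[2pt] \dfrac{T-s}{T-\tau},& s>\tau,\end{cases}
\qquad\text{so that}\qquad \dot x_s=-\frac{\ind_{\{\tau<s\}}}{T-\tau}.
\]
This weight is adapted. As $\bP(\tau=T)=0$, we have $x_T=0$ a.s.\ on
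$\{\tau\le T\}$. The density of $\tau$ is bounded near $T$ and $1-\lambda>-1$, so
\[
\bE\int_0^T|\dot x_s|^\lambda ds
=\bE\big[(T-\tau)^{1-\lambda}\ind_{\{\tau<T\}}\big]<\infty .
\]
Hence $|\dot x|^p\in L^{\lambda/p}$, while $\eta^{p-1}$ and $f^0$ lie in $L^\ell$ by
\ref{C2} and \ref{C4}. H\"older's inequality gives $h\in L^r$, and Lemma
\ref{l:key} applies. On $\{\tau>T\}$ we have $x\equiv1$, and therefore
\[
0\le\Ymin_t\le C\,(T-t)^{1-1/r}\longrightarrow0 .
\]
On $\{\tau\le T\}$ the limit is $+\infty$ by \eqref{e:super}. Letting $\lambda$
increase to $2$ along a sequence gives the rate.
\end{proof}

\begin{remark}[On the sign in \eqref{e:exponents}]\label{r:sign}
In the November 2019 arXiv version of \cite{APS}, Lemma 1 and Theorem 1 are printed
with $q>2-\frac2{\ell-2}$. The condition derived in the proof of that lemma is
\eqref{e:exponents}. The minus sign is a misprint: Proposition \ref{p:sharp} below
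shows that the theorem is false for every pair $(q,\ell)$ outside
\eqref{e:exponents}.
\end{remark}

\section{Terminal condition $\xi_2$}\label{s:xi2}

Let $A_t\in\cF_t$, $t\in[0,T]$, be a decreasing family of events that is left
continuous in probability at $T$:
\begin{equation}\label{e:leftcont}
\bP\Big(\bigcap_{t<T}A_t\setminus A_T\Big)=0 .
\end{equation}
An example is $A_t=\{\tau>t\}$ for a stopping time with $\bP(\tau=T)=0$. In
\cite[Section 3]{APS} the following result is obtained by pasting solutions
together. This requires $\bF$ to be left continuous along a sequence of times
increasing to $T$, a hypothesis that we do not need.

\begin{theorem}\label{t:xi2}
Assume {\rm\textbf{(A)}}, {\rm\textbf{(C)}} and \eqref{e:leftcont}, with any $q>1$
and $\ell>1$. Then the minimal supersolution with terminal value
$\xi_2=\infty\cdot\ind_{A_T}$ satisfies $\lim_{t\to T}\Ymin_t=\xi_2$ a.s.
\end{theorem}

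\begin{proof}
Fix $u<T$ and let $x_s=1-\ind_{A_u}(s-u)^+/(T-u)$. This weight is adapted, and
$x_T=0$ on $A_u\supset A_T$. Its derivative is bounded, so Lemma \ref{l:key} applies
with $r=\ell\wedge2$. On $A_u^c$ we have $x\equiv1$, hence $\Ymin_t\to0$ a.s.\ on this
event. Let $u$ increase to $T$ along a sequence. By \eqref{e:leftcont} the events
$A_u^c$ cover $A_T^c$ up to a null set. On $A_T$ we use \eqref{e:super}.
\end{proof}

\section{Optimality of the condition on $q$ and $\ell$}\label{s:sharp}

This section is not needed for the proofs above. It shows that Theorem \ref{t:xi1}
covers every pair of exponents for which its statement is true. That jumps can
destroy continuity when $q\le2$ is known from the work of Cacitti-Holland, Denis and
Popier \cite{CDP}. The example below uses the same mechanism, with an unbounded
$\eta$ chosen to reach the threshold \eqref{e:exponents}.

Take $T=1$, $\cE=\{1\}$ and $\mu=\delta_1$, so that $\pi$ is a Poisson process of
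rate $1$. Let $\bF$ be the usual filtration of $W$ and $\pi$, and let $\tau$ be the
first jump time of $\pi$. Its density is bounded by $1$.

\begin{proposition}\label{p:sharp}
Suppose that $q>1$ and $\ell>1$ violate \eqref{e:exponents}, that is,
$p/2+1/\ell\ge1$. Then there is a driver satisfying {\rm\textbf{(A)}} and
{\rm\textbf{(C)}} with these exponents for which the minimal supersolution with
terminal value $\xi_1$ satisfies $\limsup_{t\to1}\Ymin_t=\infty$ a.s.\ on
$\{\tau>1\}$.
\end{proposition}

\begin{proof}
Let $g(u)=u^{-2/\ell}/\log(e/u)$ for $u\in(0,1]$, and set
\[
f(t,y)=-\frac{y|y|^{q-1}}{\eta_t},\qquad
\eta_t=\begin{cases}1,&t\le\tau,\\ g(1-\tau)^{q-1},&t>\tau.\end{cases}
\]
Since $\inf g>0$, the process $1/\eta$ is bounded, and all conditions other than
\ref{C2} are immediate. As $(p-1)(q-1)=1$, condition \ref{C2} follows from
\[
\bE\int_0^1\eta_t^{\ell(p-1)}dt\le1+\int_0^1u\,g(u)^\ell du
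=1+\int_0^1\frac{du}{u\log^\ell(e/u)}<\infty .
\]

We now compute $Y^{(k)}$. For $s<1$ and $s\le t\le1$, let
\[
w_k(s,t)=\big(k^{1-q}+(q-1)(1-t)\,g(1-s)^{1-q}\big)^{1-p},\qquad v_k(s)=w_k(s,s).
\]
Then $\partial_tw_k=w_k^q/g(1-s)^{q-1}$, $w_k(s,1)=k$ and $0<w_k\le k$. Let $y_k$
solve
\begin{equation}\label{e:ode}
y_k(t)=\int_t^1\big(v_k-y_k-y_k^q\big)(s)\,ds .
\end{equation}
Because $0<v_k\le k$, this solution stays in $[0,k]$ and exists on all of $[0,1]$.
The bounded processes
\[
Y_t=y_k(t)\ind_{\{t<\tau\}}+w_k(\tau,t)\ind_{\{t\ge\tau\}},\qquad
\psi_t=(v_k(t)-y_k(t))\ind_{\{t\le\tau\}}
\]
satisfy $dY_t=(Y_t^q/\eta_t)\,dt+\psi_t\,\tpi(\{1\},dt)$ and
$Y_1=k\ind_{\{\tau\le1\}}$ a.s. By uniqueness $Y=Y^{(k)}$. Consequently
$\Ymin_t=\sup_ky_k(t)$ on $\{\tau>1\}$.

Suppose that $\sup_ky_k$ is bounded by a constant $B$ on some interval $[t,1)$. Then
\eqref{e:ode} gives $\int_t^1v_k(s)\,ds\le2B+B^q$ for every $k$. However, since
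$p+2/\ell\ge2$, the functions $v_k(1-u)$ increase to
\[
(q-1)^{1-p}\,u^{1-p}g(u)\ge\frac{(q-1)^{1-p}}{u\log(e/u)},
\]
which is not integrable at $u=0$. This contradicts the monotone convergence theorem.
\end{proof}

\section{Conclusion}\label{s:conc}

Both continuity results of \cite{APS} follow from Lemma \ref{l:key} by a choice of
weight. For $\xi_1$, the density of $\tau$ enters only through $\bP(\tau=T)=0$ and a
negative moment of $T-\tau$. The same proof therefore works whenever
$\bP(\tau=T)=0$ and $\bE[(T-\tau)^{-\gamma}\ind_{\{\tau<T\}}]<\infty$ for some
$\gamma>0$ with $p/(1+\gamma)+1/\ell<1$: take $\lambda=1+\gamma$ and replace $r$ by
$r\wedge2$.

For a general event $A\in\cF_T$, Lemma \ref{l:key} gives continuity for
$\xi=\infty\cdot\ind_A$ as soon as countably many weights satisfy its hypotheses and
the events $\{x_T>0\}$ cover $A^c$. We do not know a description of the events $A$
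with this property.

\end{document}
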